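\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Lieb's uncertainty principle states that, for $1\le p\le2$, matched Gaussians minimize the $L^p$ norm of the ambiguity function of two normalized signals. When one signal is Gaussian, the same bound is known to hold for all $0<p\le 2$. We show that for general signals it fails for every $0<p<1$, in every dimension. We also find the size of the failure: as $p\uparrow1$, the optimal constant falls short of the Gaussian one by an amount of exact order $(1-p)/\log\frac1{1-p}$. As a consequence, the Wigner--R\'enyi entropy conjecture for beam-splitter states, proved by Van Herstraeten and Cerf for orders $\alpha\ge1/2$, is false for all the remaining orders.
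\end{abstract}

\title[Lieb's uncertainty principle below the exponent one]{Lieb's uncertainty principle below the exponent one, with applications to Wigner--R\'enyi entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Classical Lieb's uncertainty principle}
A signal cannot occupy an arbitrarily small region of the time-frequency plane. One of the few sharp forms of this statement is expressed through the \emph{ambiguity function}
\[
A(f,g)(z)=\la f,\rho(z)g\ra,\qquad \rho(x,\xi)g(t)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot t}g(t-x),\qquad z=(x,\xi)\in\bR^{2d},
\]
which has the same modulus as the short-time Fourier transform of $f$ with window $g$. Throughout, $f$ and $g$ are unit vectors of $L^2(\bR^d)$, and
\[
I_p(f,g)=\int_{\bR^{2d}}|A(f,g)(z)|^p\ud z\in(0,\infty],\qquad p>0.
\]
One always has $|A(f,g)|\le1$ and $I_2(f,g)=1$, so that for $p<2$ the quantity $I_p$ measures the spread of $A(f,g)$. For $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ we have
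\[
A(\varphi,\varphi)(z)=\gamma(z):=e^{-\pi|z|^2/2},\qquad I_p(\varphi,\varphi)=(2/p)^d .
\]
In 1990 Lieb proved that these values are extremal \cite{Lieb90}.

\begin{theorem}[Lieb's uncertainty principle]\label{thm:Lieb}
Let $f,g\in L^2(\bR^d)$ be unit vectors.
\begin{itemize}
\item If $p\ge2$, then $I_p(f,g)\le(2/p)^d$.
\item If $1\le p\le2$, then $I_p(f,g)\ge(2/p)^d$.
\end{itemize}
\end{theorem}

The theorem was recently extended to metaplectic time-frequency representations in \cite{Extremal}. A local version for $|A(f,f)|^2$ on centered balls is due to Nicola \cite{Nicola}.

\subsection{Exponents below one}
Lieb's proof passes through the sharp Hausdorff--Young inequality, and therefore stops at $p=1$. The statement itself makes sense for all $p>0$, and small exponents are the ones that see the tails of $A(f,g)$. If $g=\varphi$, the restriction $p\geq 1$ is unnecessary: Carlen proved the lower bound for every $0<p\le2$ \cite{Carlen}. In that case Gaussians are in fact extremal for every convex or concave function of $|A(f,\varphi)|^2$, see Lieb and Solovej \cite{LS} and Nicola and Tilli \cite{NT}.

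The question of general windows arises in quantum optics. Van Herstraeten, Jabbour and Cerf conjectured that the vacuum minimizes all the R\'enyi entropies of non-negative Wigner functions \cite{VC21,VJC}. Van Herstraeten, Cerf and Chabaud have now found Wigner-positive states with lower entropy than the vacuum \cite{VCC}. On the other hand, the conjecture is a theorem for the large class of \emph{beam-splitter states}, as long as the R\'enyi order satisfies $\alpha\ge1/2$. This was deduced from Theorem \ref{thm:Lieb}, with $p=2\alpha$, in \cite{VC24}. To our knowledge, the range $0<p<1$, or equivalently $0<\alpha<1/2$, has remained undecided.

\subsection{Present contributions}
We settle this range. Let
\[
\kappa_d(p)=\Big(\frac p2\Big)^d\inf_{\|f\|_2=\|g\|_2=1}I_p(f,g)
\]
be the ratio between the optimal constant and the Gaussian one. Thus $\kappa_d(p)=1$ for $1\le p\le2$.

\subsubsection{The main result}
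Set
\[
\omega(p)=\frac{1-p}{\log\big(e/(1-p)\big)},\qquad 0<p<1.
\]

\begin{theorem}[Lieb's inequality below the exponent one]\label{thm:main}
There are an absolute constant $c>0$ and constants $C_d>0$ such that, for all $d\ge1$ and $0<p<1$,
\begin{equation}\label{eq:main}
1-C_d\,\omega(p)\le\kappa_d(p)\le\big(1-c\,\omega(p)\big)^d .
\end{equation}
In particular, Lieb's lower bound is false for every $0<p<1$, and $1-\kappa_d(p)\asymp_d\omega(p)$.
\end{theorem}

The upper bound is attained by explicit functions, namely Gaussians with a cubic phase. The lower bound rests on a stability result at the endpoint $p=1$ for the entropy
\[
H(f,g)=\int_{\bR^{2d}}|A(f,g)|\log\frac1{|A(f,g)|}\ud z\in[0,\infty],\qquad H(\varphi,\varphi)=2^dd .
\]

\begin{theorem}[Entropy of near-minimizers]\label{thm:entropy}
For each $d\geq1$ there are $\eps_d,C_d>0$ such that, if $0<\eps\le\eps_d$ and $I_1(f,g)\le2^d(1+\eps)$, then
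\[
H(f,g)\ge 2^dd-\frac{C_d}{\log(1/\eps)}.
\]
\end{theorem}

\subsubsection{The loss of local minimality}
Below $p=1$, Gaussians are not even local minimizers. Let $h_k$ be the normalized Hermite functions on $\bR$, with $h_0=\varphi$, and write $\check f(t)=f(-t)$.

\begin{theorem}\label{thm:Hermite}
Let $d=1$, $k\ge3$, $p>0$ and $t=2/p$. For $s\in\bR$ put $f_s=(1+s^2)^{-1/2}(h_0+sh_k)$. Then, as $s\to0$,
\[
\frac p2\,I_p(f_s,\check f_s)=1+p\,D_k(t)\,s^2+O(|s|^3),\qquad
D_k(t)=(t-1)\sum_{j=0}^{k-2}t^j\big(1-(t-1)^{k-2-j}\big).
\]
The coefficient $D_k(2/p)$ is positive for $1<p<2$, zero for $p=1$, and negative for $0<p<1$.
\end{theorem}

\subsection{Comments on the main result}
\begin{enumerate}
\item For even $k$, the function $f_s$ is real and even. Hence Lieb's bound fails below $p=1$ already for $f=g$, both for the ambiguity function and for the Wigner distribution. Tensorization gives the same in every dimension.
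\item The threshold is related to Hudson's theorem \cite{Hudson,SC}. The Wigner distribution of a unit vector has integral one when it is integrable, so its $L^1$ norm exceeds one only through its negative part. For a small smooth perturbation of a Gaussian the negative part lies far in the tails, and it is exponentially small. The entropy, in contrast, drops quadratically. The logarithm in $\omega$ comes from balancing these two effects.
\item Since $\omega(p)\to1$ as $p\to0$, the failure persists in that limit and is exponential in $d$. The left inequality in \eqref{eq:main} is informative only for $p$ near $1$. For all $0<p<1$, H\"older's inequality gives $I_p\ge I_1^{2-p}$, whence
\begin{equation}\label{eq:Holder}
\kappa_d(p)\ge\big(p\,2^{1-p}\big)^d .
\end{equation}
We do not determine the exact value of $\kappa_d(p)$.
\item Several ingredients have a history. Cubic phase states were introduced in \cite{GKP}, and their Wigner distributions are known to be of Airy type \cite{GS}. Perturbations of the vacuum also underlie \cite{VCC}. Recognizing a Gaussian from a zero-free Bargmann transform is Hudson's idea, and we use it on a large ball, as in quantitative versions of Marcinkiewicz's theorem \cite{EF}. To produce the zero-free ball, we apply the stability theorem of B\"or\"oczky, Figalli and Ramos \cite{BFR} to Husimi functions.
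\end{enumerate}

\medskip
{\bf Outline.} Section \ref{sec:pre} collects the notation and the results we quote. Section \ref{sec:examples} contains the counterexamples, that is, Theorem \ref{thm:Hermite} and the upper bound in \eqref{eq:main}. Near-minimizers of $I_1$ are described in Section \ref{sec:near}. Theorem \ref{thm:entropy} and the lower bound in \eqref{eq:main} are proved in Section \ref{sec:proof}. The application to beam-splitter states is in Section \ref{sec:beam}, and Section \ref{sec:end} lists some remaining questions.

\section{Prerequisites}\label{sec:pre}

\subsection{Notation and time-frequency analysis}
The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line. We write $B_t$ for the open ball of radius $t$ centered at the origin of $\bR^{2d}$. For the facts in this subsection, see \cite{Folland,Grochenig}.

Moyal's identity reads
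\begin{equation}\label{eq:Moyal}
\la A(f_1,g_1),A(f_2,g_2)\ra=\la f_1,f_2\ra\overline{\la g_1,g_2\ra}.
\end{equation}
If $\widehat S$ is a unitary metaplectic operator with projection $S$, then $A(\widehat Sf,\widehat Sg)=A(f,g)\circ S^{-1}$. Applying a time-frequency shift to $f$ or to $g$ translates $|A(f,g)|$. We call these operations, together with multiplication by unimodular constants, the \emph{symmetries}. They preserve $I_p$ and $H$.

A \emph{Gaussian} is a function $e^{i\theta}\rho(z)\widehat S\varphi$. It is \emph{centered} if $z=0$, and in that case it is even. The Wigner distribution of $f$ is
\begin{equation}\label{eq:Wigner}
Wf(x,\xi)=\int_{\bR^d}f(x+t/2)\overline{f(x-t/2)}e^{-2\pi it\cdot\xi}\ud t=2^dA(f,\check f)(2x,2\xi).
\end{equation}
It satisfies
\begin{equation}\label{eq:smoothing}
|A(f,g)|^2=Wf*W\check g .
\end{equation}
For a centered Gaussian $\phi=\widehat S\varphi$, the function $W\phi$ is the centered normal density with covariance $G_\phi=SS^\top/(4\pi)$. The probability density
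\[
Q_f^\phi=|A(f,\phi)|^2=Wf*W\phi
\]
is the \emph{Husimi function} of $f$, and we abbreviate $Q_f=Q_f^\varphi$. We have $0\le Q_f\le1$. Moreover $Q_f$ is $C$-Lipschitz, because $|\la\rho(z)\varphi,\rho(w)\varphi\ra|=\gamma(z-w)$.

\subsection{The Bargmann transform}
We identify $z=(x,\xi)$ with $x-i\xi\in\bC^d$. Then
\begin{equation}\label{eq:Bargmann}
A(f,\varphi)(z)=\cB f(z)\,\gamma(z),
\end{equation}
where $\cB$ is a unitary map from $L^2(\bR^d)$ onto the Fock space of entire functions in $L^2(\bC^d,e^{-\pi|z|^2}\ud z)$. We have $\cB\varphi=1$ and $\cB\check f(z)=\cB f(-z)$. The non-zero multiples of Gaussians correspond exactly to the elements of the Fock space of the form $e^P$, with $P$ a polynomial of degree at most two.

We shall use the Borel--Carath\'eodory inequality, applied on complex lines. If $\ell=\sum_kP_k$ is the homogeneous expansion of a holomorphic function on $B_R$, and $\Re(\ell-\ell(0))\le M$ there, then
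\begin{equation}\label{eq:BC}
|P_k(z)|\le2M(|z|/R)^k,\qquad k\ge1 .
\end{equation}

\subsection{Log-concave densities}
Items (i) and (ii) below are standard, see \cite{BGVV,LV}.

\begin{lemma}\label{lem:lc}
Let $r$ be a log-concave probability density on $\bR^{2d}$ with covariance matrix $K$. For $v\ne0$ let $\sigma(v)=(Kv\cdot v)^{1/2}$.
\begin{enumerate}[(i)]
\item Under $r$, the variable $v\cdot z$ has density at most $1/\sigma(v)$.
\item If $r$ has barycenter $0$ and $K=I$, then $r(z)\le Ce^{-c|z|}$ and $\|r(\cdot+w)-r\|_1\le C|w|$.
\item Let $q$ be a probability density with $\|q-r\|_1\le1/4$, under which $v\cdot z$ has density at most $M$. Then $\sigma(v)\ge1/(8M)$. In particular, if $q$ is log-concave, its covariance is at most $64K$.
\end{enumerate}
\end{lemma}

For (iii), Chebyshev's inequality provides an interval of length $4\sigma(v)$ in which $v\cdot z$ lies with $r$-probability at least $3/4$. The $q$-probability of the same event is at least $1/2$. The last assertion then follows from (i).

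We also need the following case of the main theorem of \cite{BFR}.

\begin{theorem}[Stability of the Pr\'ekopa--Leindler inequality]\label{thm:BFR}
For every $n$ there are $\eps_0,\theta,C>0$ with the following property. Let $q_1,q_2$ be probability densities on $\bR^n$, and let $m\ge0$ be measurable, with
\[
m\Big(\frac{u+v}2\Big)\ge\sqrt{q_1(u)q_2(v)}\quad\text{for all }u,v\in\bR^n,\qquad \int m\le1+\eps,\qquad 0<\eps\le\eps_0 .
\]
Then there are a log-concave probability density $r$ and $w\in\bR^n$ such that
\[
\|q_1-r\|_1+\|q_2-r(\cdot+w)\|_1\le C\eps^\theta .
\]
\end{theorem}

\section{Counterexamples}\label{sec:examples}
In this section $d=1$. This is enough, because $I_p$ is multiplicative under tensor products, so that $\kappa_d(p)\le\kappa_1(p)^d$.

\subsection{A prototypical example: proof of Theorem \ref{thm:Hermite}}
Let $e_k(z)=(\pi^k/k!)^{1/2}z^k$ and let $L_k$ be the $k$-th Laguerre polynomial. By \cite[Section 1.9]{Folland},
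\[
A(h_k,h_0)=e_k\gamma,\qquad A(h_0,h_k)=(-1)^k\overline{e_k}\,\gamma,\qquad A(h_k,h_k)=L_k(\pi|z|^2)\gamma .
\]
Since $\check h_k=(-1)^kh_k$, it follows that
\[
A(f_s,\check f_s)=\frac{1+y}{1+s^2}\,\gamma,\qquad y=2s\,\Re e_k+(-1)^ks^2L_k(\pi|z|^2).
\]
Let $\mathbb E$ denote integration against the probability density $\frac p2\gamma^p$. The variable $\pi|z|^2$ is then exponential with mean $t=2/p$. Hence $\mathbb E|e_k|^2=t^k$ and $\mathbb E L_k(\pi|z|^2)=(1-t)^k$, while $\mathbb Ee_k=\mathbb Ee_k^2=0$. Therefore
\[
\mathbb Ey=(t-1)^ks^2,\qquad \mathbb Ey^2=2t^ks^2+O(s^4).
\]
For every real $y$ we have
\[
|1+y|^p=1+py+\tfrac12p(p-1)y^2+O\big(|y|^3+|y|^{3+p}\big).
\]
Thus the coefficient of $s^2$ in $\frac p2I_p(f_s,\check f_s)=(1+s^2)^{-p}\,\mathbb E|1+y|^p$ is $p$ times
\[
(t-1)^k+(p-1)t^k-1=(t^{k-1}-1)-(t-1)\big(t^{k-1}-(t-1)^{k-1}\big)=D_k(t),
\]
and the remainder is $O(|s|^3)$. The sign of $D_k$ can be read off from its definition. \qed

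\subsection{Gaussians with a cubic phase}
For $b\ge0$ define
\[
f^{(b)}(t)=2^{1/4}\exp\Big(-\pi t^2-\tfrac43\,i\pi^{3/2}b\,t^3\Big),\qquad \Lambda(s)=\frac{s^2}2+\frac{bs^3}3,
\]
and
\[
\Phi_b(y)=\frac1{2\pi}\int_\bR e^{\Lambda(i\tau)-i\tau y}\ud\tau .
\]
The function $\Phi_b$ is real, belongs to the Schwartz class and has integral one. For $b=0$ it is the standard normal density. Substituting $t=\tau/\sqrt\pi$ in \eqref{eq:Wigner} gives
\[
Wf^{(b)}(x,\xi)=2\sqrt{2\pi}\,e^{-2\pi x^2}\,\Phi_b\big(2\sqrt\pi\,\xi+4\pi bx^2\big).
\]
Integrating first in $\xi$, and comparing with the Gaussian case $b=0$, we get
\begin{equation}\label{eq:ratio}
\kappa_1(p)\le\frac{\int|\Phi_b|^p}{\int\Phi_0^p},\qquad \int\Phi_0^p=(2\pi)^{(1-p)/2}p^{-1/2}.
\end{equation}

The integrand defining $\Phi_b$ is entire, and
\[
\Lambda(s+i\tau)=\Lambda(s)+i\tau\Lambda'(s)-\tfrac12\Lambda''(s)\tau^2-\tfrac i3b\tau^3 .
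\]
Whenever $\Lambda''(s)=1+2bs>0$, the Gaussian factor allows us to move the line of integration from $i\bR$ to $s+i\bR$. This yields
\begin{equation}\label{eq:shift}
|\Phi_b(y)|\le\frac{e^{\Lambda(s)-sy}}{\sqrt{2\pi\Lambda''(s)}},\qquad y\in\bR,
\end{equation}
and, at the point $y=\Lambda'(s)$,
\begin{equation}\label{eq:saddle}
\Phi_b(\Lambda'(s))=\frac{e^{-s^2/2-2bs^3/3}}{\sqrt{2\pi\Lambda''(s)}}\,\chi\big(b\Lambda''(s)^{-3/2}\big).
\end{equation}
Here $\chi$ is the smooth even function
\[
\chi(u)=\frac1{\sqrt{2\pi}}\int_\bR e^{-\tau^2/2}\cos\Big(\frac{u\tau^3}3\Big)\ud\tau=1-\frac56u^2+O(u^4).
\]

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}
Let $0<p\le1$ and $b=\beta\sqrt p$, where $\beta>0$ is small. All the implied constants in this proof are absolute. Put $s_\pm=\pm1/(4b)$ and $y_\pm=\Lambda'(s_\pm)$.

\smallskip
{\em Step 1. The tails.} We have $\Lambda''(s_\pm)\ge1/2$ and $s_\pm^2/2+2bs_\pm^3/3\ge1/(48b^2)$. Applying \eqref{eq:shift} with $s=s_\pm$ gives
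\[
|\Phi_b(y)|\le e^{-1/(48b^2)}e^{-|y-y_\pm|/(4b)}\qquad\text{when }\pm(y-y_\pm)\ge0 .
\]
Since $\int\Phi_0^p\ge p^{-1/2}$, it follows that
\begin{equation}\label{eq:tails}
\frac1{\int\Phi_0^p}\int_{\bR\setminus[y_-,y_+]}|\Phi_b|^p\le8\beta e^{-1/(48\beta^2)} .
\end{equation}

\smallskip
{\em Step 2. The central part.} On $[y_-,y_+]$ we substitute $y=\Lambda'(S/\sqrt p)$. By \eqref{eq:saddle}, $\Phi_b$ is positive on this interval for small $\beta$, and
\[
T(p):=\frac1{\int\Phi_0^p}\int_{y_-}^{y_+}\Phi_b^p=\frac1{\sqrt{2\pi}}\int_{|S|\le1/(4\beta)}J_p(S)\ud S,
\]
where
\[
J_p(S)=e^{-S^2/2-2\beta S^3/3}(1+2\beta S)^{1-p/2}\chi(u)^p,\qquad u=\beta\sqrt p\,(1+2\beta S)^{-3/2}.
\]
We keep $\beta$ fixed and differentiate in $p$. Uniformly for $0<p\le1$ and $|S|\le1/(4\beta)$, Taylor's formula gives
\begin{align*}
J_p(S)&=e^{-S^2/2}\Big(1+\beta\big((2-p)S-\tfrac23S^3\big)\Big)+O\big(\beta^2(1+S^6)e^{-S^2/3}\big),\\
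\partial_p\log J_p(S)&=-\frac12\log(1+2\beta S)+\log\chi(u)+\frac{u\chi'(u)}{2\chi(u)}\\
&=-\beta S+\beta^2S^2-\tfrac53p\beta^2+O\big(\beta^3(1+|S|^3)\big).
\end{align*}
We multiply the two expansions and integrate. The second and fourth Gaussian moments are $1$ and $3$, so
\[
T'(p)=\beta^2\Big(1-\frac53p-(2-p)+2\Big)+O(\beta^3)=\Big(1-\frac23p\Big)\beta^2+O(\beta^3)\ge\frac{\beta^2}4
\]
for small $\beta$. Since $\int\Phi_\beta=1$, estimate \eqref{eq:tails} with $p=1$ shows that $T(1)\le1+8\beta e^{-1/(48\beta^2)}$.

\smallskip
{\em Step 3. The choice of $\beta$.} Combining \eqref{eq:ratio} with the two previous steps,
\[
\kappa_1(p)\le1-\tfrac14(1-p)\beta^2+16\beta e^{-1/(48\beta^2)} .
\]
For $0<p<1$ take $\beta^2=c_*/\log(e/(1-p))$, where $c_*\le1/96$ is a small absolute constant. Then $e^{-1/(96\beta^2)}\le1-p$ and $16e^{-1/(96\beta^2)}\le\beta/8$. Consequently
\[
\kappa_1(p)\le1-\tfrac18(1-p)\beta^2=1-\tfrac{c_*}8\,\omega(p).
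\]
This proves the upper bound in \eqref{eq:main}. \qed

\section{Near-minimizers at the exponent one}\label{sec:near}
Throughout this section we assume that
\begin{equation}\label{eq:near}
I_1(f,g)\le2^d(1+\eps),
\end{equation}
where $\eps>0$ is small in terms of $d$. This hypothesis is invariant under the symmetries.

\subsection{Approximate log-concavity of the Husimi functions}

\begin{lemma}\label{lem:PL}
There is $\theta=\theta(d)>0$ such that the following holds with $\delta=C\eps^\theta$. For every centered Gaussian $\phi$ there are a log-concave probability density $r_\phi$ and $w\in\bR^{2d}$ such that
\[
\|Q_f^\phi-r_\phi\|_1+\|Q_{\check g}^\phi-r_\phi(\cdot+w)\|_1\le\delta .
\]
\end{lemma}

\begin{proof}
Let $k=|A(f,g)|*|A(\phi,\phi)|$. We apply \eqref{eq:Moyal} to the pairs $(f,g)$ and $(\rho(u)\phi,\rho(-v)\phi)$. Since
\[
|A(\rho(u)\phi,\rho(-v)\phi)(z)|=|A(\phi,\phi)(u+v-z)|
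\]
and $\phi$ is even, we obtain
\[
\sqrt{Q_f^\phi(u)\,Q_{\check g}^\phi(v)}=|A(f,\phi)(u)|\,|A(g,\phi)(-v)|\le k(u+v).
\]
The function $m(z)=k(2z)$ has integral $2^{-2d}I_1(f,g)I_1(\phi,\phi)\le1+\eps$. Theorem \ref{thm:BFR} now applies.
\end{proof}

\subsection{Correlation with a Gaussian}
For a fixed $\phi$, the density $r_\phi$ may be very spread out. We shall use the fact that Lemma \ref{lem:PL} holds for all $\phi$ at once, together with the following obstruction to flatness.

\begin{lemma}\label{lem:flat}
For every unit vector $f$ and every $1\le j\le d$ there is a vector $w$ in the $(x_j,\xi_j)$-plane such that $|w|\le2$ and $\|Q_f(\cdot+w)-Q_f\|_1\ge c$.
\end{lemma}

\begin{proof}
Let $D\subset\bC$ be the unit disc. We claim that
\begin{equation}\label{eq:osc}
\int_D\int_D|q(\zeta)-q(\zeta')|\ud\zeta\ud\zeta'\ge c\int_Dq
\end{equation}
whenever $q=|F|^2e^{-\pi|\zeta|^2}$ with $F$ entire. Otherwise, there is a sequence of such functions that tends to $1$ in $L^1(D)$. The corresponding functions $F$ form a normal family on $D$, and a limit satisfies $|F|^2=e^{\pi|\zeta|^2}$. This is impossible, since $\log|F|$ would be harmonic.

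By \eqref{eq:Bargmann}, for every $a\in\bC^d$ the restriction of $Q_f(a+\cdot)$ to the $j$-th complex coordinate line is a function $q$ of the above form. Integrating \eqref{eq:osc} over $a$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:overlap}
There are $c_0=c_0(d)>0$ and a Gaussian $\psi$ such that $|\la f,\psi\ra|^2\ge c_0$.
\end{lemma}

\begin{proof}
Let $K_\phi$ be the covariance matrix of $r_\phi$. We first record two matrix inequalities, valid for all centered Gaussians $\phi,\phi'$:
\begin{equation}\label{eq:cov}
K_\phi\ge cG_\phi,\qquad K_{\phi'}+G_\phi\le64(K_\phi+G_{\phi'}).
\end{equation}
The Fourier transform of $Wf$ has modulus at most one. Hence, by Fourier inversion, the density of $v\cdot z$ under $Q_f^\phi=Wf*W\phi$ is at most $(2\pi G_\phi v\cdot v)^{-1/2}$. Lemma \ref{lem:lc}(iii) gives the first inequality. Next,
\[
Q_f^\phi*W\phi'=Q_f^{\phi'}*W\phi .
\]
So the log-concave densities $r_\phi*W\phi'$ and $r_{\phi'}*W\phi$ are at distance at most $2\delta$ in $L^1$. Lemma \ref{lem:lc}(iii) gives the second inequality.

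By \eqref{eq:cov}, the infimum of $\det K_\phi$ over all centered Gaussians is positive. Fix $\phi$ for which $\det K_\phi$ is at most twice this infimum. A metaplectic operator permutes the centered Gaussians and transforms the covariance matrices by $K\mapsto SKS^\top$. By Williamson's theorem, we may therefore assume that
\[
K_\phi=\operatorname{diag}(\nu_1,\dots,\nu_d,\nu_1,\dots,\nu_d).
\]
Since $4\pi G_\phi=SS^\top$ for a symplectic $S$, the product of its $j$-th and $(d+j)$-th diagonal entries is at least one. Hence $\nu_j\ge c$ by \eqref{eq:cov}, that is, $G_\varphi\le CK_\phi$. The second inequality in \eqref{eq:cov} now gives $K_\varphi\le CK_\phi$. Since also $\det K_\varphi\ge\frac12\det K_\phi$, we conclude that
\[
cK_\phi\le K_\varphi\le CK_\phi .
\]
Let $w$ be given by Lemma \ref{lem:flat}. After an affine change of variables, Lemma \ref{lem:lc}(ii) yields
\[
c\le\|Q_f(\cdot+w)-Q_f\|_1\le2\delta+C|K_\varphi^{-1/2}w|\le2\delta+C\nu_j^{-1/2}.
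\]
As $\delta$ is small, $\nu_j\le C$ for all $j$, and so $K_\varphi\le CI$. By Chebyshev's inequality, $Q_f$ has mass at least $1/2$ in some ball of radius $C$. At some point $z$ we then have $|\la f,\rho(z)\varphi\ra|^2=Q_f(z)\ge c_0$.
\end{proof}

\subsection{A large zero-free ball}

\begin{lemma}\label{lem:zerofree}
There is $c_1=c_1(d)>0$ with the following property. Let $\delta$ be small and $R=c_1\sqrt{\log(1/\delta)}$. Let $h$ be a unit vector such that $Q_h(0)\ge c_0/2$ and $\|Q_h-r\|_1\le\delta$ for some log-concave density $r$. Then $\cB h=e^\ell$ on $B_R$, with $\ell$ holomorphic. The homogeneous expansion $\ell=\sum_kP_k$ satisfies
\begin{equation}\label{eq:cubic}
|\ell(z)-P_0-P_1(z)-P_2(z)|\le\frac{C|z|^3}R,\qquad |z|\le R/2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $R\ge1$. A convex set that omits a point of $B_{2R}$ also omits an open half-space whose boundary contains this point. Hence there is $\eta=\eta(d)>0$ such that a convex set that covers a proportion at least $1-2\eta$ of $B_{4R}$ contains $B_{2R}$.

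The function $-\log Q_h=\pi|z|^2-2\log|\cB h|$ is non-negative. By subharmonicity of $\log|\cB h|$, its mean over $B_{4R}$ is at most $CR^2$. Thus there is $C_1=C_1(d)$, independent of $c_1$, such that
\[
Q_h\ge2m,\qquad m:=e^{-C_1R^2}=\delta^{C_1c_1^2},
\]
outside a proportion $\eta$ of $B_{4R}$. Choose $c_1$ so that $(2d+1)C_1c_1^2\le1/2$. The set where $|Q_h-r|>m$ has measure at most $\delta/m\le\eta|B_{4R}|$. Therefore the convex set $\{r\ge m\}$ contains $B_{2R}$.

Suppose that $Q_h$ vanishes at a point of $B_R$. Since $Q_h$ is Lipschitz, $Q_h\le m/2$ on a ball of radius $cm$ contained in $B_{2R}$. This gives $\delta\ge cm^{2d+1}\ge c\sqrt\delta$, which is false for small $\delta$.

So $\cB h=e^\ell$ on $B_R$. Since $Q_h\le1$ and $Q_h(0)\ge c_0/2$, we have $\Re(\ell-\ell(0))\le CR^2$. Summing \eqref{eq:BC} over $k\ge3$ gives \eqref{eq:cubic}.
\end{proof}

\subsection{The structure of near-minimizers}

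\begin{proposition}\label{prop:structure}
Assume \eqref{eq:near}. There is $R\ge c\sqrt{\log(1/\eps)}$ such that, after applying symmetries,
\[
f=a\varphi+u,\qquad g=b\varphi+v,\qquad a,b>0,\qquad \la u,\varphi\ra=\la v,\varphi\ra=0,
\]
and, for $h\in\{u,v\}$,
\begin{equation}\label{eq:structure}
|A(h,\varphi)(z)|\le\frac CR(1+|z|)^3\gamma(z)\quad\text{for }|z|\le R^{1/3},\qquad
\|A(h,\varphi)\|_{L^2(|z|>R^{1/3})}\le CR^{-10}.
\end{equation}
In particular $\|u\|_2+\|v\|_2\le C/R$ and $|1-ab|\le C/R^2$.
\end{proposition}

\begin{proof}
Let $\delta$ be as in Lemma \ref{lem:PL} and $R$ as in Lemma \ref{lem:zerofree}. Every positive power of $\delta$ is smaller than any negative power of $R$, once $\eps$ is small.

\smallskip
{\em Step 1. The closest Gaussian.} The supremum of $|\la f,\psi\ra|$ over all Gaussians $\psi$ is attained. Indeed, a maximizing sequence has a subsequence with a non-zero weak limit. The Bargmann transforms then converge locally uniformly, so their limit is zero-free by Hurwitz's theorem. Its logarithm is a polynomial of degree at most two, and its norm is at most one. Normalizing the limit gives a maximizer.

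After applying symmetries, the maximizer is $\varphi$. By Lemma \ref{lem:overlap}, $Q_f(0)\ge c_0$. Let $P$ be a homogeneous polynomial of degree one or two. For small $\lambda\in\bC$, the function $e^{\lambda P}$ has Fock norm $1+O(|\lambda|^2)$, and
\[
\la\cB f,e^{\lambda P}\ra=\cB f(0)+\bar\lambda\la\cB f,P\ra+O(|\lambda|^2).
\]
Maximality forces $\la\cB f,P\ra=0$. Hence $\cB f$ has no terms of degree one or two.

\smallskip
{\em Step 2. The tails.} Apply Lemma \ref{lem:PL} with $\phi=\varphi$. After a time-frequency shift of $g$, both $Q_f$ and $Q_{\check g}$ are within $\delta$, in $L^1$, of the same log-concave density $r$. Since $Q_f(0)\ge c_0$ and $Q_f$ is Lipschitz, $r$ has mass at least $c$ in $B_1$. By Lemma \ref{lem:lc}(i) its covariance is at most $CI$. By Chebyshev's inequality its barycenter lies in $B_C$. Lemma \ref{lem:lc}(ii) then gives
\begin{equation}\label{eq:Qtails}
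\int_{|z|>R^{1/3}}(Q_f+Q_{\check g})\le Ce^{-cR^{1/3}}+2\delta\le CR^{-20}.
\end{equation}

\smallskip
{\em Step 3. The local expansions.} By Lemma \ref{lem:zerofree} and Step 1, we have $\cB f=e^\ell$ with
\begin{equation}\label{eq:ell}
|\ell(z)-\ell(0)|\le C|z|^3/R,\qquad |z|\le R/2 .
\end{equation}
In particular $Q_f\ge c$ on $B_1$. The function $Q_f-Q_{\check g}$ is Lipschitz and has $L^1$ norm at most $2\delta$, so
\[
\|Q_f-Q_{\check g}\|_\infty\le C\delta^{1/(2d+1)}\le C/R .
\]
Thus Lemma \ref{lem:zerofree} applies to $\check g$ as well, and $\cB\check g=e^{\tilde\ell}$ on $B_R$. On $B_1$ we have $Q_{\check g}/Q_f=1+O(1/R)$. Together with \eqref{eq:ell}, this gives $|\Re(\tilde\ell-\tilde\ell(0))|\le C/R$ on $B_1$. By \eqref{eq:BC}, the terms of degree one and two of $\tilde\ell$ have coefficients $O(1/R)$. Hence \eqref{eq:cubic} gives
\[
|\tilde\ell(z)-\tilde\ell(0)|\le C(1+|z|)^3/R,\qquad |z|\le R/2 .
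\]

Multiply $f$ and $g$ by unimodular constants so that $a=\cB f(0)$ and $b=\cB g(0)$ are positive. Put $u=f-a\varphi$ and $v=g-b\varphi$. On $B_{R^{1/3}}$ the differences $\ell-\ell(0)$ and $\tilde\ell-\tilde\ell(0)$ are bounded. Exponentiating, we obtain the first estimate in \eqref{eq:structure}. The second follows from \eqref{eq:Qtails}. Finally, $\|h\|_2=\|A(h,\varphi)\|_2\le C/R$ for $h\in\{u,v\}$, while $a^2=1-\|u\|_2^2$ and $b^2=1-\|v\|_2^2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:entropy}}
We may assume that $f$ and $g$ are as in Proposition \ref{prop:structure}. It suffices to show that $H(f,g)\ge2^dd-CR^{-2}$. Write
\[
A:=A(f,g)=ab\,\gamma+b\,A(u,\varphi)+a\,A(\varphi,v)+A(u,v),\qquad A(\varphi,v)(z)=\overline{A(v,\varphi)(-z)} .
\]
The two terms that are linear in $(u,v)$ are controlled by \eqref{eq:structure}. For the bilinear term, Moyal's identity gives
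\[
|A(u,v)(z)|\le\int_{\bR^{2d}}|A(u,\varphi)(w)|\,|A(v,\varphi)(w-z)|\ud w .
\]
We insert \eqref{eq:structure} and use the identity $|w|^2+|w-z|^2=2|w-z/2|^2+|z|^2/2$. The contributions of the tails are estimated by the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:bilinear}
|A(u,v)(z)|\le CR^{-2}(1+|z|)^6\gamma(z)^{1/2}+CR^{-10},\qquad z\in\bR^{2d}.
\end{equation}

Let $\Omega=\{|z|^2\le2\log R\}\subset B_{R^{1/3}}$. On $\Omega$ we have $\gamma\ge R^{-\pi}$, and
\begin{equation}\label{eq:Omega}
\int_{\Omega^c}\gamma\Big(1+\log\frac1\gamma\Big)\le CR^{-2}.
\end{equation}
For $x\ge0$ and $y>0$, the inequality $\log(x/y)\le x/y-1$ implies
\[
x\log\frac1x\ge x\log\frac1y-(x-y)-\frac{(x-y)^2}y .
\]
Since $|A|\le1$, the integrand of $H(f,g)$ is non-negative outside $\Omega$. Therefore
\begin{equation}\label{eq:three}
H(f,g)\ge\int_\Omega|A|\log\frac1\gamma-\int_\Omega(|A|-\gamma)-\int_\Omega\frac{|A-\gamma|^2}\gamma .
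\end{equation}
We estimate the three integrals in turn.

In the first one we use $|A|\ge\Re A$. The functions $\cB u$ and $\cB v$ are holomorphic and vanish at the origin, so they have mean zero on every centered sphere. By \eqref{eq:Bargmann}, the two linear terms in $A$ do not contribute. Hence \eqref{eq:bilinear} and \eqref{eq:Omega} give
\[
\int_\Omega|A|\log\frac1\gamma\ge ab\int_\Omega\gamma\log\frac1\gamma-CR^{-2}\ge2^dd-CR^{-2}.
\]
The second integral is at most $2^d\eps+\int_{\Omega^c}\gamma\le CR^{-2}$, by \eqref{eq:near} and \eqref{eq:Omega}. For the third, we have on $\Omega$
\[
|A-\gamma|\le CR^{-1}(1+|z|)^3\gamma+CR^{-2}(1+|z|)^6\gamma^{1/2}+CR^{-10}.
\]
Consequently
\[
\int_\Omega\frac{|A-\gamma|^2}\gamma\le CR^{-2}+CR^{-4}(\log R)^{d+6}+CR^{\pi-20}(\log R)^d\le CR^{-2}.
\]
Inserting these bounds in \eqref{eq:three} completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
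For $p$ outside a fixed neighborhood of $1$, we have $\omega(p)\ge c$, and the bound holds trivially if $C_d$ is large. Assume then that $1-p$ is small in terms of $d$.

If $I_1(f,g)\ge(2/p)^d$, then $|A(f,g)|\le1$ gives $I_p(f,g)\ge(2/p)^d$. Otherwise \eqref{eq:near} holds with $\eps=p^{-d}-1\le C(1-p)$. For $0<x\le1$ we have
\[
x^p=x\,e^{(1-p)\log(1/x)}\ge x+(1-p)\,x\log\frac1x .
\]
By Theorem \ref{thm:Lieb} at $p=1$ and Theorem \ref{thm:entropy},
\[
I_p(f,g)\ge I_1(f,g)+(1-p)H(f,g)\ge2^d+2^dd(1-p)-C\omega(p).
\]
On the other hand,
\[
(2/p)^d\le2^d+2^dd(1-p)+C(1-p)^2,\qquad (1-p)^2\le C\omega(p).
\]
In both cases $I_p(f,g)\ge(2/p)^d(1-C\omega(p))$. Together with Section \ref{sec:examples}, this proves Theorem \ref{thm:main}. \qed

\medskip
The same computation shows that the order $1/\log(1/\eps)$ in Theorem \ref{thm:entropy} is optimal. Any smaller order would give $1-\kappa_d(p)=o(\omega(p))$ as $p\uparrow1$, contradicting the upper bound in \eqref{eq:main}.

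\section{Wigner--R\'enyi entropies of beam-splitter states}\label{sec:beam}
A $d$-mode \emph{beam-splitter state} is obtained by sending a separable state through a balanced beam splitter and discarding one of the two outputs. If the input is the pure product state $f\otimes g$, the output has Wigner function
\[
w_{f,g}(z)=2^d(Wf*Wg)(\sqrt2z)=2^d|A(f,\check g)(\sqrt2z)|^2,
\]
see \cite{VC24} and \eqref{eq:smoothing}. The Wigner function $w$ of a general beam-splitter state is an average of such densities. The vacuum corresponds to $w_0=w_{\varphi,\varphi}$. For $0<\alpha<1$ the Wigner--R\'enyi entropy is
\[
\cH_\alpha(w)=\frac1{1-\alpha}\log\int_{\bR^{2d}}w^\alpha .
\]
It is shown in \cite{VC24} that $\cH_\alpha(w)\ge\cH_\alpha(w_0)$ for $\alpha\ge1/2$. This range is the largest possible.

\begin{corollary}\label{cor:beam}
Let $\Delta_d(\alpha)$ be the supremum of $\cH_\alpha(w_0)-\cH_\alpha(w)$ over all $d$-mode beam-splitter states. There is an absolute constant $c>0$ such that
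\[
\Delta_d(\alpha)\ge c\,d\,\omega(2\alpha)>0,\qquad 0<\alpha<\tfrac12 .
\]
Moreover, $\Delta_d(\alpha)\le C_d\,\omega(2\alpha)$ for $\frac14\le\alpha<\frac12$.
\end{corollary}

\begin{proof}
A change of variables gives
\[
\frac{\int w_{f,g}^\alpha}{\int w_0^\alpha}=\alpha^dI_{2\alpha}(f,\check g).
\]
Since $w\mapsto\int w^\alpha$ is concave, averaging does not lower the infimum. Therefore
\[
\Delta_d(\alpha)=-\frac{\log\kappa_d(2\alpha)}{1-\alpha}.
\]
Both assertions follow from Theorem \ref{thm:main}. For the second one we also use \eqref{eq:Holder}, which gives $\kappa_d(2\alpha)\ge2^{-d}$ in the stated range.
\end{proof}

By Theorem \ref{thm:Hermite}, for each $\alpha<1/2$ there is already a violation with two identical single-mode inputs, proportional to $h_0+sh_4$, for all small $s\ne0$.

\section{Concluding remarks}\label{sec:end}
The exponents below two for which Gaussians minimize $I_p$ over all pairs of signals are exactly those covered by Lieb's theorem. The transition at $p=1$ is soft: by Theorem \ref{thm:main}, the function $\kappa_d$ is differentiable there, but it has no expansion with a remainder $O(|1-p|^{1+\eta})$ for any $\eta>0$.

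Several questions remain. We do not know whether $(1-\kappa_d(p))/\omega(p)$ converges as $p\uparrow1$, whether the infimum defining $\kappa_d(p)$ is attained for $p<1$, or whether $\kappa_d(p)=\kappa_1(p)^d$. A positive answer to the last question would make the dependence on the dimension in \eqref{eq:main} sharp on both sides.

\end{document}
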